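# Positive extensions on anti-dual pairs: the exact completeness hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarcsay and Titkos characterized the operators on a weak\* sequentially complete anti-dual pair $\langle F,E\rangle$ that have an everywhere defined positive extension, and showed that there is then a smallest one. We prove that their theorem holds if and only if $F$ is locally complete. We also show that its minimality assertion holds if and only if every positive operator $E\to F$ factors weakly continuously through a Hilbert space. Finally, on an arbitrary pair, we characterize positive extendibility when the weak closure of the domain has countable codimension. This last criterion fails in codimension $\aleph_1$.

## 1. Introduction

Let $E$ be a complex vector space and $E^\#$ the space of all conjugate-linear functionals on $E$. Write $\langle g,x\rangle=g(x)$. An *anti-dual pair* $\langle F,E\rangle$ is given by a subspace $F\subseteq E^\#$ that separates the points of $E$. We write $F_\sigma$ and $F_\beta$ for $F$ with the weak topology $\sigma(F,E)$ and the strong topology $\beta(F,E)$. The space $E$ carries $\sigma(E,F)$.

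A linear operator $A:D\to F$ on a subspace $D\subseteq E$ is *positive* if $\langle Ax,x\rangle\ge0$ for all $x\in D$. A *positive extension* of $A$ always means a positive operator $E\to F$ that extends $A$. For positive $A$ put
$$W(A)=\{Ax: x\in D,\ \langle Ax,x\rangle\le1\},\qquad p_A(y)=\sup_{f\in W(A)}|\langle f,y\rangle|\quad(y\in E),$$
and consider the following conditions.

- **(i)** $A$ has a positive extension.
- **(ii)** $W(A)$ is bounded in $F_\beta$.
- **(iii)** $W(A)$ is bounded in $F_\sigma$.
- **(iv)** For each $y\in E$ there is $M_y\ge 0$ with $|\langle Ax,y\rangle|^2\le M_y\langle Ax,x\rangle$ for all $x\in D$.

On every pair, (ii)⇒(iii) is trivial, (i)⇒(iv) is the Cauchy–Schwarz inequality, and (iii)⇔(iv) follows by scaling, with $M_y=p_A(y)^2$. We call $A$ *subpositive* if it is positive and satisfies (iv).

### Known results

For Hilbert spaces the extension problem goes back to Krein and Halmos, and the criterion (iv) is due to Sebestyén [Se]. Sebestyén, Szűcs and Tarcsay [SST] treated a Banach space paired with its anti-dual. Friedrich, Günther and Klotz [FGK] treated block operators in the algebraic case $F=E^\#$. The most general result I know is the following.

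**Theorem TT** (Tarcsay and Titkos [TT1, Theorem 3.1]). *Suppose that $F_\sigma$ is sequentially complete. Then (i)–(iv) are equivalent for every positive $A$. If they hold, $A$ has a smallest positive extension, whose quadratic form is $p_A^2$.*

An example in [TT1] shows that the hypothesis cannot simply be deleted. The same hypothesis is used in the subsequent work, including [TT2], [TT3] and the 2026 paper [TG].

### New results

A sequence in a Hausdorff locally convex space is *Mackey–Cauchy* if it is Cauchy in the normed space spanned by some bounded absolutely convex set, the norm being the gauge of that set. The space is *locally complete* if every such sequence converges; see [PB, §5.1].

**Theorem 1.** *For an anti-dual pair the following are equivalent.*

- (a) *$F_\sigma$ is locally complete.*
- (b) *All conclusions of Theorem TT hold.*
- (c) *Every subpositive operator has a positive extension.*
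- (d) *Every subpositive operator whose domain has at most countable dimension, or is a weakly dense hyperplane, has a positive extension.*

To see the gain, let $E$ be a separable Banach space and $F$ a separating subspace of its continuous anti-dual. Theorem TT applies only if $F$ is the whole anti-dual. By Theorem 1, its conclusions hold exactly when $F$ is norm closed (Section 7).

There is a version for every polar topology. Let $\mathfrak S$ be a family of weakly bounded subsets of $E$ that covers $E$. Let $F_{\mathfrak S}$ be $F$ with the seminorms $|f|_S=\sup_{x\in S}|\langle f,x\rangle|$, $S\in\mathfrak S$. The singletons give $F_\sigma$, and the family of all weakly bounded sets gives $F_\beta$.

**Theorem 2.** *$F_{\mathfrak S}$ is locally complete if and only if every positive $A$ with $W(A)$ bounded in $F_{\mathfrak S}$ has a positive extension. In that case every such $A$ has a smallest positive extension, with quadratic form $p_A^2$.*

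Minimality is governed by a strictly weaker condition than that of Theorem 1. A weakly continuous linear map $T$ from $E$ to a Hilbert space $K$ has an adjoint $T^*:K\to F$, given by $\langle T^*k,x\rangle=(k\,|\,Tx)$. The pair has the *factorization property* if every positive operator $E\to F$ has the form $T^*T$. This is the weak-topology version of a property studied in [GW] and [AG].

**Theorem 3.** *For an anti-dual pair the following are equivalent.*

- (a) *The pair has the factorization property.*
- (b) *A positive $A$ has a positive extension if and only if $W(A)$ is relatively compact in $F_\sigma$.*
- (c) *Every operator that has a positive extension has a smallest one.*
- (d) *Every decreasing sequence of positive operators $E\to F$ has a greatest lower bound among such operators.*

The next criterion makes no assumption on the pair.

**Theorem 4.** *Let $\langle F,E\rangle$ be arbitrary, let $A:D\to F$ be linear, and suppose that the weak closure $\overline D$ has at most countable codimension in $E$. Then $A$ has a positive extension if and only if it extends to a weakly continuous subpositive operator $\overline D\to F$. The statement is false for codimension $\aleph_1$.*

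In particular, Theorem 4 solves the extension problem for every pair in which $E$ has countable dimension.

The sufficiency of local completeness is a short refinement of the construction in [Se] and [TT1]. The main new content lies in the converse statements and in Theorem 4. For a converse it is not enough to show that the Krein–von Neumann construction leads out of $F$, since a larger extension may still take its values in $F$. We have to exclude all positive extensions.

## 2. Hilbert subspaces

This section collects standard material in the language of Schwartz [Sc], and relates it to local completeness. Inner products are linear in the first variable.

A *kernel* is a linear map $B:E\to E^\#$ with $q_B(x):=\langle Bx,x\rangle\ge0$ for all $x$. Kernels are ordered by their quadratic forms. By polarization they are Hermitian: $\langle Bx,y\rangle=\overline{\langle By,x\rangle}$. Hence an $F$-valued kernel is weakly continuous.

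A *Hilbert subspace* is a Hilbert space $H\subseteq E^\#$ on which every evaluation $h\mapsto\langle h,x\rangle$ is bounded. Its kernel $B:E\to H$ is defined by
$$\langle h,x\rangle=(h\,|\,Bx)\qquad(h\in H,\ x\in E).$$
Then $B(E)$ is dense in $H$ and $q_B(x)=\|Bx\|^2$.

If $H,H'$ have kernels $B,B'$ and $c>0$, then
$$B\le cB'\ \Longrightarrow\ H\subseteq H'.\tag{1}$$
Indeed, for $h\in H$ the conjugate-linear functional $B'x\mapsto\langle h,x\rangle$ is well defined and bounded. Its Riesz representative in $H'$ equals $h$ as an element of $E^\#$.

Let $A:D\to E^\#$ be subpositive. Following [Se] and [TT1], define
$$(Ax\,|\,Ax')=\langle Ax,x'\rangle\qquad(x,x'\in D).$$
This is well defined on $\operatorname{ran}A$ by Hermitian symmetry, and it is an inner product by (iv). Let $H_A$ be the completion. Evaluation at $y\in E$ extends to a functional of norm $p_A(y)$ on $H_A$. The resulting map $H_A\to E^\#$ is injective, because $\langle h,x\rangle=(h\,|\,Ax)$ for $x\in D$. Thus $H_A$ is a Hilbert subspace. Its kernel $A_N:E\to H_A$ satisfies
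$$A_N|_D=A,\qquad q_{A_N}=p_A^2.$$

If a kernel $P$ extends $A$, the Cauchy–Schwarz inequality gives $p_A^2\le q_P$. Also $P$ is the kernel of $H_P$. By (1),
$$A_N\le P,\qquad H_A\subseteq H_P.\tag{2}$$

**Lemma 5.** *For a positive $A:D\to F$ the following are equivalent:*

1. *$A$ is subpositive and $H_A\subseteq F$;*
2. *$A$ has an extension $T^*T$, with $T$ a weakly continuous linear map from $E$ to a Hilbert space;*
3. *$W(A)$ is relatively compact in $F_\sigma$.*

*In this case (i)–(iv) hold, and $A_N$ is the smallest positive extension of $A$.*

*Proof.* For 1⇒2 take $T=A_N:E\to H_A$. Then $T^*$ is the inclusion $H_A\to F$.

For 2⇒3, note that $W(A)$ lies in the image under $T^*$ of the weakly compact unit ball.

Assume 3. Then (iii) holds, so $A$ is subpositive. The set $W(A)$ is norm dense in the unit ball of $H_A$, so this ball lies in the pointwise closure of $W(A)$ in $E^\#$. That closure lies in $F$, because compact subsets of $F_\sigma$ are pointwise closed in $E^\#$. This gives 1.

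Under condition 1, $A_N$ is $F$-valued, and it is the smallest positive extension by (2). Let $S\subseteq E$ be weakly bounded. For $h\in H_A\subseteq F$, the numbers $(h\,|\,A_Nx)=\langle h,x\rangle$ are bounded for $x\in S$. By the uniform boundedness principle, $p_A(x)=\|A_Nx\|$ is bounded on $S$. This is (ii). ∎

In particular, the factorization property says that $H_P\subseteq F$ for every positive $P:E\to F$.

Call a Hilbert subspace $H$ with kernel $B$ *$\mathfrak S$-admissible* if $H\cap F$ is dense in $H$ and $B(S)$ is norm bounded for each $S\in\mathfrak S$. The set $W(A)$ is bounded in $F_{\mathfrak S}$ exactly when $p_A$ is bounded on each $S\in\mathfrak S$. In that case $H_A$ is $\mathfrak S$-admissible.

We shall use the following construction. Let $v_k\in F$ satisfy $\sum_k|v_k|_S^2<\infty$ for all $S\in\mathfrak S$, and define
$$V:\ell^2\to E^\#,\qquad Va=\sum_ka_kv_k.\tag{3}$$
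The series converges in each seminorm, and $|Va|_S\le\|a\|\,(\sum_k|v_k|_S^2)^{1/2}$. So $\ker V$ is closed. With the norm of $\ell^2/\ker V$, the range $V\ell^2$ is a separable $\mathfrak S$-admissible Hilbert subspace in which $\|v_k\|\le1$.

The next lemma is a variant of the known descriptions of local completeness by $\ell^1$- and $\ell^q$-series ([SS], [Q]).

**Lemma 6.** *If $F_{\mathfrak S}$ is locally complete, every $\mathfrak S$-admissible Hilbert subspace lies in $F$. Otherwise some separable $\mathfrak S$-admissible Hilbert subspace does not lie in $F$.*

*Proof.* Let $H$ be admissible and $h\in H$. Choose $f_n\in H\cap F$ with $\|f_n-h\|\to0$. The set $\{f\in H\cap F:\|f\|\le1\}$ is bounded in $F_{\mathfrak S}$, so $(f_n)$ is Mackey–Cauchy. If $F_{\mathfrak S}$ is locally complete, $(f_n)$ has a limit in $F$. This limit agrees pointwise with $h$, so $h\in F$.

Conversely, suppose that all separable admissible subspaces lie in $F$. Let $(f_n)$ be Cauchy for the gauge of a bounded absolutely convex set $C\subseteq F_{\mathfrak S}$. Choose a subsequence with $f_{n_{k+1}}-f_{n_k}\in4^{-k}C$ for $k\ge1$. Put
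$$v_0=f_{n_1},\qquad v_k=2^k(f_{n_{k+1}}-f_{n_k})\in2^{-k}C.$$
Construction (3) applies, so $f=\sum_{k\ge0}2^{-k}v_k$ belongs to $F$. The partial sums are the $f_{n_k}$, so $f_{n_k}\to f$ in $F_{\mathfrak S}$. As $(f_n)$ is Cauchy, $f_n\to f$. ∎

## 3. Two constructions

The first construction perturbs the kernel of a Hilbert subspace so that countably many of its values fall into prescribed cosets of $F$.

**Lemma 7.** *Let $M$ be a dense subspace of a Hilbert space $H$.*

1. *If $L\subseteq H$ is a finite-dimensional subspace and $c\in H$, then $(c+M)\cap L^\perp$ contains vectors of arbitrarily small norm.*
2. *Let $(m_k)_{k\ge1}$ be a finite or infinite linearly independent sequence in $H$, and let $c_k\in H$. There is a bounded self-adjoint operator $T$ on $H$ with $\frac12I\le T\le\frac32I$ and $Tm_k\in c_k+M$ for all $k$.*

*Proof.* 1. Let $\Pi$ be the orthogonal projection onto $L$. The subspace $\Pi(M)$ is dense in $L$, hence equals $L$. Choose a linear map $s:L\to M$ with $\Pi s=I_L$. For $w\in c+M$, the vector $w-s\Pi w$ lies in $(c+M)\cap L^\perp$ and has norm at most $(1+\|s\|)\|w\|$. By density, $\|w\|$ can be made arbitrarily small.

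2. Put $T_0=I$, and suppose that $T_{k-1}$ has been defined. Let $L_k=\operatorname{span}(m_1,\dots,m_k)$. Choose $w_k\in L_k$ with $(m_j\,|\,w_k)=\delta_{jk}$ for $j\le k$. By part 1, choose
$$r_k\in(c_k-T_{k-1}m_k+M)\cap L_k^\perp\quad\text{with}\quad 2\|r_k\|\|w_k\|\le2^{-k-1}.$$
Define the self-adjoint operator
$$T_kh=T_{k-1}h+(h\,|\,w_k)r_k+(h\,|\,r_k)w_k.$$
Then $T_km_j=T_{k-1}m_j$ for $j<k$, and $T_km_k=T_{k-1}m_k+r_k\in c_k+M$. Since $\|T_k-T_{k-1}\|\le2^{-k-1}$, the norm limit $T$ (or the last $T_k$) satisfies $\|T-I\|\le\frac12$ and has the required values. ∎

If $H$ is a Hilbert subspace with kernel $B$ and $T$ is as in Lemma 7, then $\langle TBx,y\rangle=(TBx\,|\,By)$. So $TB$ is a kernel, and
$$\tfrac12B\le TB\le\tfrac32B.\tag{4}$$

**Lemma 8.** *Let $H$ be a separable Hilbert subspace with kernel $B$, and let $H\cap F$ be dense in $H$. There is a subspace $D_0\subseteq E$ of at most countable dimension with the following property. For each of the choices $D=D_0$ and $D=D_0+\ker B$, there is a subpositive $A:D\to F$ that vanishes on $D\cap\ker B$ and satisfies*
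$$\tfrac12q_B\le p_A^2\le\tfrac32q_B.$$
*In particular, $H_A=H$ as sets.*

*Proof.* Choose $x_k\in E$ such that the $Bx_k$ are linearly independent and span a dense subspace of $H$. Put $D_0=\operatorname{span}\{x_k\}$. Lemma 7, with $M=H\cap F$ and $c_k=0$, gives $T$ with $TBx_k\in F$ for all $k$.

The operator $A=TB|_D$ is positive and $F$-valued. Since $T^{1/2}B(D)$ is dense in $H$,
$$p_A(y)=\sup\big\{|(T^{1/2}Bx\,|\,T^{1/2}By)|:x\in D,\ \|T^{1/2}Bx\|\le1\big\}=\|T^{1/2}By\|.$$
Now apply (4) and (1). ∎

The second construction turns a positive operator that does not factor into a subpositive operator that has no positive extension.

**Lemma 9.** *Let $P:E\to F$ be positive and $g\in H_P\setminus F$. On the weakly dense hyperplane $\ker g$ there is a subpositive operator $A:\ker g\to F$ with $p_A^2\le7q_P$ that has no positive extension.*

*Proof.* The hyperplane is dense because $g\notin F$ is not weakly continuous. All norms below are those of $H_P$, and we normalize $\|g\|=1$.

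Choose $z\in E$ such that $f=Pz$ satisfies $\|f-2g\|\le\frac12$. Then $f\in F$ and $\frac32\le\|f\|\le\frac52$. Define a Hermitian operator $R:E\to F$ by
$$Rx=Px-\overline{\langle f,x\rangle}\,f.$$
It is not positive, because $\langle Rz,z\rangle=\|f\|^2-\|f\|^4<0$.

Put $A=R|_{\ker g}$. For $x\in\ker g$,
$$|\langle f,x\rangle|=|(f-2g\,|\,Px)|\le\tfrac12\|Px\|.$$
Hence $\langle Ax,x\rangle\ge\frac34\|Px\|^2$ and $\|Ax\|\le\frac94\|Px\|$. For $y\in E$ it follows that
$$|\langle Ax,y\rangle|^2\le\|Ax\|^2\|Py\|^2\le\tfrac{27}4\,q_P(y)\,\langle Ax,x\rangle.$$
So $A$ is subpositive and $p_A^2\le7q_P$.

Suppose that $\widetilde A$ is a positive extension of $A$. Then $\widetilde A-R$ is Hermitian and vanishes on $\ker g$. Therefore, for each $y\in E$, the functional $(\widetilde A-R)y$ vanishes on $\ker g$, and so is a multiple of $g$. It belongs to $F$, while $g$ does not, so it is zero. Thus $\widetilde A=R$, which is not positive. This is a contradiction. ∎

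## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** Let $F_{\mathfrak S}$ be locally complete and $W(A)$ bounded in $F_{\mathfrak S}$. Then $H_A$ is admissible, so $H_A\subseteq F$ by Lemma 6. By Lemma 5, $A_N$ is the smallest positive extension.

Conversely, assume that every positive $A$ with $W(A)$ bounded in $F_{\mathfrak S}$ has a positive extension, and that $F_{\mathfrak S}$ is not locally complete. Lemma 6 gives a separable admissible $H$ and an element $g\in H\setminus F$. Let $B$ be the kernel of $H$. We derive a contradiction in each of two cases.

*Case 1: $B(S)$ spans an infinite-dimensional space for some $S\in\mathfrak S$.*

Choose $y,u_1,u_2,\ldots\in S$ with linearly independent images under $B$, and put $x_k=y+u_k/k$. Then $By,Bx_1,Bx_2,\dots$ are linearly independent. As $S$ is weakly bounded, $x_k\to y$ weakly. As $B(S)$ is norm bounded, $Bx_k\to By$ in $H$.

Apply Lemma 7 with $M=H\cap F$ to obtain $T$ with
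$$TBy\in g+M,\qquad TBx_k\in M\quad(k\ge1).$$
The restriction $A$ of $TB$ to $\operatorname{span}\{x_k\}$ is positive and $F$-valued. By (2) and (4), $p_A^2\le\frac32q_B$. So $W(A)$ is bounded in $F_{\mathfrak S}$, and $A$ has a positive extension $P$. Since $P$ is weakly continuous, for every $z\in E$ we have
$$\langle Py,z\rangle=\lim_k\langle Px_k,z\rangle=\lim_k(TBx_k\,|\,Bz)=\langle TBy,z\rangle.$$
Thus $TBy=Py\in F$. This contradicts $TBy\in g+M$.

*Case 2: $B(S)$ spans a finite-dimensional space for every $S\in\mathfrak S$.*

Take $A$ from Lemma 8, with $D=D_0+\ker B$. Then $W(A)$ is bounded in $F_{\mathfrak S}$, so $A$ has a positive extension $P$. By (2),
$$g\in H=H_A\subseteq H_P.$$

Since $P$ is Hermitian and vanishes on $\ker B$, there is a positive semidefinite quadratic form $\mathfrak q$ on $B(E)$ with $q_P(x)=\mathfrak q(Bx)$. Each $B(S)$ is a bounded subset of a finite-dimensional subspace of $B(E)$. Hence $q_P$ is bounded on each $S\in\mathfrak S$.

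Lemma 9 now gives a positive $A'$ with $p_{A'}^2\le7q_P$ and with no positive extension. The set $W(A')$ is bounded in $F_{\mathfrak S}$, which contradicts our assumption. ∎

**Proof of Theorem 1.** Let $\mathfrak S$ consist of the singletons. If (a) holds and $A$ is subpositive, then $H_A\subseteq F$ by Lemma 6. Lemma 5 then gives (i)–(iv) and the smallest extension. Each of (i)–(iv) implies subpositivity, so (b) follows. The implications (b)⇒(c)⇒(d) are trivial.

Suppose that (d) holds and (a) fails. Take a separable admissible $H$ and $g\in H\setminus F$ from Lemma 6. Take $A$ from Lemma 8, with $D=D_0$. By (d), $A$ has a positive extension $P$, and $g\in H_A\subseteq H_P$. Lemma 9 gives a subpositive operator on a dense hyperplane with no positive extension. This contradicts (d). ∎

## 5. Smallest extensions

**Proof of Theorem 3.** Lemma 5 gives (a)⇔(b) and (a)⇒(c).

Assume (a), and let $P_1\ge P_2\ge\cdots$ be positive operators $E\to F$. By polarization, the limits $\lim_n\langle P_nx,y\rangle$ exist and define a kernel $B\le P_1$. By (1), $B(E)\subseteq H_B\subseteq H_{P_1}\subseteq F$. So $B$ is the required greatest lower bound, and (d) holds.

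Now suppose that (a) fails. We show that (c) and (d) both fail. There are a positive $P:E\to F$ and $g\in H_P\setminus F$. The subspace $M=P(E)\subseteq F$ is dense in $H_P$. Choose $y\in E$ with $(Py\,|\,g)=\|g\|^2$, and put $g'=Py-g$. Then $g'\perp g$.

We approximate $g$ and $g'$ by mutually orthogonal sequences in $M$. This device comes from the proof of the Amemiya–Araki theorem [AA]. Using Lemma 7(1), choose $a_1,b_1,a_2,b_2,\ldots\in M$ successively so that
$$\|a_n-g\|<1/n,\qquad a_n-g\perp g',b_1,\dots,b_{n-1},$$
$$\|b_n-g'\|<1/n,\qquad b_n-g'\perp g,a_1,\dots,a_n.$$
By induction, $a_n\perp g',b_1,\dots,b_{n-1}$ and $b_n\perp g,a_1,\dots,a_n$. Hence $a_n\perp b_m$ for all $n,m$.

Write $a_n=Px_n$, and let $A$ be the restriction of $P$ to $\operatorname{span}\{x_n\}$. Let $\Pi_n$ be the orthogonal projection of $H_P$ onto $\operatorname{span}(b_1,\dots,b_n)$. The operators
$$Q_n=(I-\Pi_n)P$$
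take values in $M\subseteq F$. They form a decreasing sequence of positive extensions of $A$.

*Claim: no positive extension $Q$ of $A$ satisfies $Q\le Q_n$ for all $n$.*

For such a $Q$ we would have
$$q_Q(y-x_n)\le\|(I-\Pi_n)(Py-a_n)\|^2\le\|Py-a_n-b_n\|^2\longrightarrow0.$$
By Cauchy–Schwarz, $Qy-a_n=Q(y-x_n)\to0$ pointwise on $E$. Hence $Qy=g\notin F$, which proves the claim.

The claim shows that $A$ has no smallest positive extension, so (c) fails.

Suppose that $(Q_n)$ had a greatest lower bound $Q$. Let $\Pi'_m$ be the orthogonal projection onto $\operatorname{span}(a_1,\dots,a_m)$. Then $\Pi_m'P$ is positive and $F$-valued, and $\Pi'_mP\le Q_n$ for all $n$. So $\Pi'_mP\le Q\le P$. Evaluating at $x_m$ gives $q_{P-Q}(x_m)=0$, and Cauchy–Schwarz gives $Qx_m=Px_m$. Thus $Q$ extends $A$, contrary to the claim. So (d) fails. ∎

We can now determine when the separate parts of Theorem TT hold.

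**Corollary 10.** *Each assertion on the left holds for all positive $A$ if and only if the pair satisfies the condition on the right.*

| Assertion | Condition on the pair |
|---|---|
| (iii)⇒(i) | $F_\sigma$ is locally complete |
| (ii)⇒(i) | $F_\beta$ is locally complete |
| (i) ⇒ a smallest positive extension exists | the factorization property holds |
| (i)⇔(ii) | $F_\beta$ is locally complete and the factorization property holds |
| (iii)⇒(ii) | $F_\sigma$ and $F_\beta$ have the same bounded sets |

*Proof.* The first three rows follow from Theorems 1, 2 and 3.

For the fourth row, the factorization property gives (i)⇒(ii) by Lemma 5, and the second row gives (ii)⇒(i). Conversely, assume (i)⇔(ii). Then $F_\beta$ is locally complete, and $W(P)$ is strongly bounded for every positive $P:E\to F$. So $H_P\subseteq F$ by Lemma 6.

In the last row the condition is clearly sufficient. If it fails, there are a weakly bounded sequence $(f_k)$ in $F$ and a weakly bounded set $S\subseteq E$ with $|f_k|_S\ge4^k$. Apply (3), for the family of singletons, to $v_k=2^{-k}f_k$. The kernel $B$ of the resulting Hilbert subspace satisfies
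$$\sup_{x\in S}\|Bx\|\ge|v_k|_S\ge2^k\qquad\text{for all }k.$$
Lemma 8 gives a subpositive $A$ with $p_A$ unbounded on $S$. This $A$ satisfies (iii) but not (ii). ∎

## 6. Extension without completeness

**Proof of Theorem 4.** The restriction of a positive extension to $\overline D$ is weakly continuous and subpositive. So the condition is necessary.

For sufficiency we may assume that $D$ is weakly closed and that $A$ is weakly continuous and subpositive. We shall add to $A_N$ a kernel $R$ that vanishes on $D$ and moves all values into $F$.

Let $y_1,y_2,\dots$ be a finite or infinite basis of an algebraic complement of $D$. By weak continuity and the Hahn–Banach theorem, there are $f_n\in F$ with
$$\langle f_n,x\rangle=\overline{\langle Ax,y_n\rangle}=\langle A_Ny_n,x\rangle\qquad(x\in D).$$

Let $G=\{f\in F:f|_D=0\}$. For each $n$, the map
$$G\to\mathbb C^n,\qquad f\mapsto(\langle f,y_j\rangle)_{j\le n},$$
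is onto. Otherwise a nontrivial linear combination of $y_1,\dots,y_n$ would be annihilated by $G$. It would then lie in $D$, since $D$ is weakly closed, and this is impossible.

We can therefore choose successively
$$r_n\in f_n-A_Ny_n+G\subseteq E^\#$$
with arbitrarily prescribed values at $y_1,\dots,y_n$. For $j<n$ prescribe $\langle r_n,y_j\rangle=\overline{\langle r_j,y_n\rangle}$. Take $\langle r_n,y_n\rangle$ real and so large that the Hermitian matrix $(\langle r_i,y_j\rangle)_{i,j\le n}$ is positive definite. This is possible because its leading block of size $n-1$ is positive definite by induction.

Define a linear map $R:E\to E^\#$ by $R|_D=0$ and $Ry_n=r_n$. Each $r_n$ vanishes on $D$. So for $x\in D$ and a finite sum $u=x+\sum_i\lambda_iy_i$,
$$\langle Ru,u\rangle=\sum_{i,j}\lambda_i\overline{\lambda_j}\langle r_i,y_j\rangle\ge0.$$
Thus $A_N+R$ is a kernel that extends $A$. It is $F$-valued, because $(A_N+R)y_n\in f_n+G\subseteq F$.

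*Failure in codimension $\aleph_1$.* Let $c_{00}$ be the space of finitely supported sequences. Choose a subspace $Y$ of algebraic dimension $\aleph_1$ with $c_{00}\subseteq Y\subseteq\ell^2$. Pair
$$E=c_{00}\oplus Y\qquad\text{with}\qquad F=\ell^2\oplus c_{00}$$
by the inner product of $\ell^2\oplus\ell^2$. The subspace $D=c_{00}\oplus0$ has codimension $\aleph_1$. It is weakly closed, being the annihilator of $0\oplus c_{00}$.

Define $A(x,0)=(x,x)$. This operator is positive and $p_A(x,y)=\|x+y\|$, so it is subpositive. It is weakly continuous, being the restriction of the Hermitian operator $E\to F$ given by $(x,y)\mapsto(x+y,x)$.

Suppose that $P$ is a positive extension, and let $Xy\in c_{00}$ be the second component of $P(0,y)$. By (2),
$$(Xy\,|\,y)=q_P(0,y)\ge p_A(0,y)^2=\|y\|^2\qquad(y\in Y).$$
So $X:Y\to c_{00}$ is an injective linear map. This is impossible, since $c_{00}$ has countable dimension. ∎

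## 7. Examples

**1. Subspaces of Banach anti-duals.** Let $E$ be a Banach space and $F$ a separating subspace of its continuous anti-dual $\bar E'$. By the uniform boundedness principle, the bounded sets of $F_\sigma$ are the norm bounded sets. So the Mackey–Cauchy sequences are the norm Cauchy sequences. By Theorem 1, *the conclusions of Theorem TT hold if and only if $F$ is norm closed.*

If $E$ is separable and $F_\sigma$ is sequentially complete, then $F$ is weak\* sequentially closed in $\bar E'$. The dual ball is weak\* metrizable, so $F$ is weak\* closed by the Krein–Šmulian theorem. As $F$ is separating, $F=\bar E'$.

Thus the pairs $\langle c_0,\ell^1\rangle$ and $\langle\ell^1,c\rangle$, with the pairing $\sum_n f_n\overline{x_n}$, are covered by Theorem 1 but not by Theorem TT. The second is the example of a pair that is not weak\* sequentially complete in [TT1, Example 2.1].

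**2. Other compatible topologies.** By Mackey's theorem, all topologies on $F$ compatible with the pairing have the same bounded sets. Hence condition (a) of Theorem 1 holds as soon as $F$ is sequentially complete in one of them. In particular, $F$ can be any Fréchet space, with $E$ the complex conjugate of its dual.

**3. Inner product spaces.** Let $E=F=V$ be an inner product space. For the identity operator $I$, the space $H_I$ is the completion of $V$. So the factorization property forces $V$ to be complete. By Theorems 1 and 3 the following are equivalent:

- $V$ is a Hilbert space;
- every subpositive operator in $V$ has a positive extension $V\to V$;
- every operator in $V$ that has a positive extension has a smallest one.

**4. Minimality without existence.** Let $E=\ell^2$ and $F=c_{00}$. A positive $P:E\to F$ is bounded on $\ell^2$ by the Hellinger–Toeplitz theorem. Since $\ell^2$ is the union of the closed subspaces $P^{-1}(\mathbb C^n)$, Baire's theorem shows that $P$ has finite rank. So $H_P=\operatorname{ran}P\subseteq F$, and the pair has the factorization property. By Example 1, $F_\sigma$ is not locally complete. The conditions of Theorem 3 are therefore strictly weaker than those of Theorem 1.

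**5. Strong versus weak boundedness.** Let $E=F=c_{00}$, with unit vectors $e_n$. For any scalars $t_n$, the set $\{t_ne_n:n\ge1\}$ is weakly bounded in $E$. Hence every bounded subset of $F_\beta$ lies in some $\mathbb C^n$, and $F_\beta$ is locally complete. So (ii)⇒(i) holds on this pair. By Example 3, both (iii)⇒(i) and the minimality assertion fail.
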